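\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{Complete $(1-O(k^{-4/3}))$-EF$k$X Allocations\\
for $n\ge k^{1/3}$ Agents in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $n$ agents with non-negative additive valuations always
have a complete allocation that is $\alpha$-envy-free up to any $k$
goods ($\alpha$-EF$k$X), where
$\alpha=1-40/(k\min\{n,k^{1/3}\})$. For $n\ge k^{1/3}$ the loss
$1-\alpha$ is $O(k^{-4/3})$. To our knowledge, every earlier guarantee
for a general number of agents loses $\Omega(1/k)$. The allocation can
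be found in polynomial time.

We reserve some favourite goods of each agent, and rescale the
valuations by market prices on the other goods. Apart from a set of
agents who buy little in total, every agent obtains enough utility from
unreserved goods alone. The reserved goods can therefore be reassigned.
We gather them in blocks, whose recipients give back goods of small
total price. The result is an exactly EF$k$X partial allocation with
only very small goods left over.
\end{abstract}

\section{Introduction}

An allocation of indivisible goods is envy-free up to any $k$ goods
(EF$k$X) if deleting any $k$ goods from a bundle removes all envy
towards it. The case $k=1$ is EFX. For additive valuations and a
general number of agents, no constant $k$ is known for which a complete
EF$k$X allocation must exist. One therefore asks for $\alpha$-EF$k$X:
every agent should value their own bundle at least $\alpha$ times as
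much as what remains after the deletion. We call $1-\alpha$ the
\emph{loss}.

There are $n$ agents and $m$ goods. If $m\le kn$, any allocation with
at most $k$ goods per agent is EF$k$X, so we assume $m>kn$ from now on.

\citet{filos} achieved loss $1/(k+2)$ for $k\ge2$, and
\citet{penalised} improved on this using a penalised Nash welfare. The
order $1/k$ has a simple origin. An agent may safely pick $k$ favourite
goods, after which each remaining good is worth at most a $1/k$
fraction of their bundle. To our knowledge, it has been open whether a
loss of smaller order is possible for large numbers of agents. We show
that it is.

\begin{theorem}\label{thm:main}
For every $k\ge1$, every instance with $n$ agents and non-negative
additive valuations has a complete $\alpha$-EF$k$X allocation, where
\[
 \alpha=1-\frac{40}{k\min\{n,k^{1/3}\}}.
\]
In particular, the loss is at most $40k^{-4/3}$ whenever
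$n\ge k^{1/3}$.
\end{theorem}

For rational valuations the construction takes polynomial time, even
when $k$ is part of the input (Theorem~\ref{thm:runtime}).

The theorem also shows that a sublinear number of deletions, as a
function of $1/\delta$, is enough for loss $\delta$.

\begin{corollary}\label{cor:delta}
Let $0<\delta<1$. If $k\ge(40/\delta)^{3/4}$ and
$n\ge(40/\delta)^{1/4}$, there is a complete $(1-\delta)$-EF$k$X
allocation.
\end{corollary}

The improvement is asymptotic. Our bound falls below $1/(2k)$ only when
$\min\{n,k^{1/3}\}>80$, and we have not optimised the constants. It
gives nothing new for small $k$, and its order is still $1/k$ when $n$
is fixed. It does not decide the existence of exact EF$k$X allocations.

Our starting point is an idea that \citet{hv} introduced for
approximate EFX. That work matches one good to each agent and rescales
the valuations so that common prices bound them. It then builds bundles
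whose \emph{unmatched} goods already give their owners enough utility.
The matched good of such a bundle can be handed to someone else, even
if its owner loses value. We apply this idea to many goods per agent at
once.

Our first contribution is a pricing construction that makes this
possible. Each agent reserves a number of favourite goods, and we sell
the other goods in a market with a reserve price. We run the market
twice. After the second run, each agent either has enough utility from
unreserved goods, or is satisfied by their reserved goods. The agents of
the second kind buy little in total.

Our second contribution is a rule for reassigning the reserved goods.
They are handed out in blocks, each to an agent who values it most in
the appropriate scale. A recipient makes room by returning unreserved
goods. The block sizes are chosen so that the returned goods have small
total price. They can then be spread over all the agents without
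violating EF$k$X.

\section{Related work}\label{sec:related}

\citet{akrami} introduced EF$k$X and obtained EF2X for restricted
additive valuations. \citet{ashuri} obtained EF2X for four agents.
Exact EFX holds for three additive agents \citep{three}, and a recent
preprint extends this to four \citep{four}. For any number of agents,
\citet{birds} and \citet{farhadi} reached the EFX factor
$(\sqrt5-1)/2$. \citet{hv} raised it to about $0.648$, and a later
version of that work reaches $1/\sqrt2$ \citep{sqrt}.

The closest results are those of \citet{filos} and \citet{penalised}.
Both build a partial allocation and finish with the envy-cycle
elimination of \citet{lipton}, as we do. \citet{penalised} also obtain
envy-freeness up to one good, which we do not claim. They divide the
Nash welfare by a fixed factor for each additional allocated good. Our
reserve price is the market counterpart of their penalty.
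Section~\ref{sec:obstacle} explains why maximising that objective does
not by itself give loss $o(1/k)$.

Our market tools are standard. Bounding envy by prices is the approach
of \citet{bkv}, and our market is a Fisher market with quasi-linear
utilities \citep{cyz}. Its rounding follows \citet{bk}. Separate
treatment of expensive goods in a market goes back at least to
\citet{cole}. \citet{market} use prices and a monotonicity property of
the scaling factors to approximate groupwise and pairwise maximin
shares.

\section{Preliminaries}\label{sec:preliminaries}

The set of agents is $N$ and the set of goods is $M$. Agent $i$ has
values $v_i(g)\ge0$, and $v_i(S)=\sum_{g\in S}v_i(g)$. We extend prices
to sets in the same way. A \emph{partial allocation} $B=(B_i)_{i\in N}$
consists of disjoint subsets of $M$. Its \emph{pool} is the set of
goods in no bundle, and $B$ is \emph{complete} if the pool is empty.

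A \emph{$k$-trim} of a bundle is a set obtained by deleting exactly $k$
of its goods. The deleted goods may have value zero. A bundle with at
most $k$ goods has no nonempty $k$-trim.

\begin{definition}[Approximate EF$k$X]
Let $\alpha\le1$. A partial allocation $B$ is $\alpha$-EF$k$X if
$v_i(B_i)\ge\alpha\,v_i(X)$ for all $i,j\in N$ and every $k$-trim $X$
of $B_j$. For $\alpha=1$ we say that it is EF$k$X.
\end{definition}

Dividing one agent's valuation by a positive number does not affect
this definition.

\section{Reduction, prices and preliminary estimates}\label{sec:reduction}

\subsection{A reduction to positive values}

\begin{lemma}[Positive values]\label{lem:positive}
Let $0<\beta<1$. Let $\nu_i$ be the least positive value of a good to
agent $i$, or $1$ if there is none. Put
\[
 v_i'(g)=v_i(g)+\frac{\beta^2\nu_i}{(1+\beta)m}.
\]
An allocation that is $1/(1+\beta)$-EF$k$X for $v'$ is
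$(1-\beta)$-EF$k$X for $v$.
\end{lemma}

\begin{proof}
Only $k$-trims $X$ with $v_i(X)>0$ need checking, and these satisfy
$v_i(X)\ge\nu_i$. Hence
\[
 v_i(B_i)\ge v_i'(B_i)-\frac{\beta^2\nu_i}{1+\beta}
 \ge\frac{v_i(X)}{1+\beta}-\frac{\beta^2v_i(X)}{1+\beta}
 =(1-\beta)v_i(X).\qedhere
\]
\end{proof}

\subsection{Prices and rescaling}

In this subsection all values are positive. Fix a nonempty set
$G\subseteq M$, a \emph{reserve price} $\eps>0$, and a \emph{floor}
$f_i>0$ for each agent. An \emph{equilibrium} consists of levels
$\tau_i$, prices $p_g$ and fractions $x_{ig}\ge0$ such that, for all
$i\in N$ and $g\in G$:
\begin{enumerate}
\item[(E1)] $p_g\ge\eps$ and $\sum_i x_{ig}\le1$, and the latter is an
equality if $p_g>\eps$;
\item[(E2)] $v_i(g)\le\tau_ip_g$, with equality if $x_{ig}>0$;
\item[(E3)] $\tau_i\ge f_i$, and the \emph{spending}
$\sigma_i=\sum_g p_gx_{ig}$ is at most $1$, with equality if
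$\tau_i>f_i$.
\end{enumerate}
We say that $i$ \emph{buys} $g$ if $x_{ig}>0$. By (E2), the prices
bound all the rescaled valuations $v_i/\tau_i$ simultaneously.

We use the following known result. Consider an exchange market with
finitely many divisible commodities, where every participant has a
nonzero endowment and a linear utility with positive coefficients. It
has a competitive equilibrium with positive prices \citep{gale}. For
rational data, a rational equilibrium can be computed in polynomial
time \citep{jain,gv}.

\begin{lemma}[Existence of prices]\label{lem:exist}
An equilibrium exists. For rational data one can be computed in
polynomial time.
\end{lemma}

\begin{proof}
Form an exch
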